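\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\Sig}{{\bar{\Sigma}}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

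\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\textsc{$p$-adic interpolation of double Dirichlet series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The double Dirichlet series of $n$th order twists has many of the analytic properties of an $L$-function, but it has no Euler product and no known motive. We show that it nevertheless has a $p$-adic counterpart. For every $n\geq 2$, over any field that contains the $n$th roots of unity and has a $p$-ordinary CM type, we construct a $p$-adic meromorphic function of two Hecke characters which interpolates critical values of this series. The proof uses the ordinary Eisenstein cohomology of the $n$-fold metaplectic cover of $SL_2$.
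\end{abstract}

\tableofcontents

\section{Introduction}

\noindent At an ordinary prime $p$, the critical values of the Hecke $L$-functions of a totally imaginary field vary $p$-adically with the character. This was proved for CM fields by N. Katz \cite{Katz} and in general by G. Kings and J. Sprang \cite{KS}. Summing such $L$-functions over all twists of a fixed order $n$ leads to a double Dirichlet series of the shape
\[
	\sum_{c, d}\leg{d}{c}_n\frac{\psi_1(c)\psi_2(d)}{\Nm(c)^{s_1}\Nm(d)^{s_2}},
\]
whose coefficients are $n$th power residue symbols. The quadratic case was studied by D. Goldfeld and J. Hoffstein \cite{GH}, and the case of general $n$ by S. Friedberg, J. Hoffstein and D. Lieman \cite{FHL}. These series have meromorphic continuation, functional equations and subconvex bounds \cite{BGL}, and they are the basic examples in the theory of multiple Dirichlet series surveyed in \cite{CFH}.

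Whether they also have $p$-adic analogues has, to our knowledge, remained open. One cannot interpolate term by term, since the sum over $d$ of Hecke $L$-values has no $p$-adic meaning. R. Hill and D. Loeffler \cite{HL} have interpolated the Hecke eigenvalues of cohomological metaplectic forms, but there is no Euler product through which to pass from eigenvalues to Dirichlet series. The $p$-adic multiple $L$-functions of \cite{FKMT} concern series of Euler--Zagier type, which are of a different nature. In this paper we construct the $p$-adic double Dirichlet series for every $n$, under the same ordinarity hypothesis as in \cite{Katz} and \cite{KS}. Over $\Q(\sqrt{-3})$ with $p\equiv 1\pmod 3$, for example, Theorem \ref{main} says that the numbers
\[
	J(\chi_1, \chi_2)\,\frac{(a_1-1)!\,(a_2-1)!}{(a_1+a_2-1)!}\sum_{c,\,d\,\equiv\,1\ (9)}\leg{d}{c}_3\frac{\chi_1(c)\chi_2(d)}{c^{a_1}d^{a_2}}, \hspace{20pt} a_1, a_2\geq 3,
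\]
are algebraic, and are the values of one $p$-adic meromorphic function. Here $\chi_1$ and $\chi_2$ are suitably ramified characters modulo a power of $p$, and $J$ is a Jacobi sum. The theorem also covers points outside the region of absolute convergence, among them points at which the twisted $L$-values are central.

The method starts from G. Harder's theory of Eisenstein cohomology, \cite{Harder1} and \cite{Harder2}. Without the residue symbol, the periods of Eisenstein classes are known to be given by products of Hecke $L$-values, see for example \cite{Weselmann}. Eisenstein modular symbols have been interpolated by J. Bella\"iche and S. Dasgupta \cite{BD} and, over imaginary quadratic fields, by L. S. Palacios \cite{Palacios}, and in both cases the result is expressed through known $p$-adic $L$-functions. We twist by Kubota's character \cite{Kubota}. The period is then a value of the double Dirichlet series, and we have no closed formula for the cocycle from which to read off congruences. We therefore interpolate cycles instead. Using H. Hida's ordinary projector \cite{Hida}, with measures as coefficients as in \cite{GS} and \cite{AS}, we show that in a $p$-adic family the cycle computing the period is a combination of cycles lying in the boundary. On these the Eisenstein class has elementary values.

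Sections \ref{cohsection} and \ref{seriessection} fix the coefficient modules and the series. Section \ref{eissection} describes the Eisenstein cohomology and its ordinary part. The class that we need is constructed in Section \ref{ordsection}, and its period is computed in Section \ref{intsection}. The cycles are put into families in Section \ref{familysection}, and Section \ref{interpolation} contains the main theorem and its proof.

\section{Metaplectic cohomology}
\label{cohsection}

\noindent This section sets up the notation, the coefficient modules and the Hecke operator at $p$.

Let $n\geq 2$, and let $F\subseteq\Qb\subseteq\C$ be a totally imaginary field of degree $2g$ containing the $n$th roots of unity. Its ring of integers is $\oo$, the absolute norm is $\Nm$, and $\leg{d}{c}$ is the $n$th power residue symbol. Let $f$ be a positive integer divisible by $n^2$, let $p\nmid f$ be an odd prime, and fix an embedding $\Qb\hookrightarrow\Qb_p$, which is suppressed in the notation.

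Let $\Phi$ be a CM type of $F$, lifted from a CM subfield. Denote by $\Sigma$ and $\Sig$ the sets of primes above $p$ induced by $\Phi$ and by its conjugate $\bar{\Phi}$. We assume throughout that $\Phi$ is \emph{$p$-ordinary}, that is,
\[
	\Sigma\cap\Sig = \emptyset.
\]
This holds, for instance, if $p$ splits completely in $F$. We have $\oo_p := \oo\otimes\Z_p = \oo_{\Sigma}\times\oo_{\Sig}$, both factors have rank $g$ over $\Z_p$, and we write $x = x_{\Sigma}x_{\Sig}$ for $x\in\oo_p^{\times}$. For $a\in\Z^{\Phi}$, and $x$ in $F$, $F\otimes\R$ or $\oo_p$, put
\[
	x^{[a]} := \prod_{\tau\in\Phi}\tau(x)^{a_{\tau}}, \hspace{20pt} \bar{x}^{[a]} := \prod_{\tau\in\Phi}\bar{\tau}(x)^{a_{\tau}}.
\]
An integer inside the brackets stands for the constant multi-index.

Let $\UU\cong\Z^{g-1}$ be the group of units congruent to $1$ modulo $f$, and let $G$ be the quotient of $\oo_p^{\times}$ by the closure of $\UU$. A character $\psi:G\to\Qb_p^{\times}$ is \emph{critical} of type $(a, b)$ if
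\[
	\psi(x) = \chi(x)\psi_{\infty}(x), \hspace{20pt} \psi_{\infty}(x) := x^{[-a]}\bar{x}^{[b]},
\]
where $\chi$ is a character of $\oo_p^{\times}$ of finite order and $a_{\tau}\geq 1$, $b_{\tau}\geq 0$ for all $\tau$. Restrictions of $\chi$ are written $\chi_{\pp}$, $\chi_{\Sigma}$ and $\chi_{\Sig}$. By the unit theorem the \emph{weight} $w := a_{\tau}-b_{\tau}$ is independent of $\tau$, and so $|\psi_{\infty}(c)| = \Nm(c)^{-w/2}$ for $c\in F^{\times}$. Call $\psi$ \emph{regular} if it is critical and $w\geq 5$. The character $x^{[-w]}$ is critical for each $w\geq 1$, because $\varepsilon^{[1]}$ is a root of unity congruent to $1$ modulo $f$ when $\varepsilon\in\UU$.

For each $\pp\mid p$ choose a generator $\varpi_{\pp}\equiv 1\pmod f$ of a positive power of $\pp$ \emph{which is an $n$th power in $\oo$}. Put $\varpi_I := \prod_{\pp\in I}\varpi_{\pp}$ for a set $I$ of primes above $p$, and put $\varpi := \varpi_{\Sigma}\varpi_{\Sig}$ and $\qq := \prod_{\pp\mid p}\pp$. Define a semigroup and a torsion-free group by
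\begin{align*}
	\Delta &:= \left\{\delta = \sm{A}{B}{C}{D}\in M_2(\oo)\mid \delta\equiv 1\ (\mathrm{mod}\ f),\ C\in\qq,\ D\in\oo_p^{\times},\ \det\delta\in\varpi^{\Z_{\geq 0}}\right\}, \\
	\Gamma &:= \Delta\cap SL_2(\oo).
\end{align*}
They act on $\oo_p$ by fractional linear transformations. For $x\in f\oo$ put $\alpha_{x, j} := \sm{\varpi^j}{x}{0}{1}$. If $\det\delta = \varpi^j$ and $x\equiv B/D\pmod{\varpi^j}$, then
\begin{align}
	\delta\in\alpha_{x, j}\Gamma. \label{cosets}
\end{align}
Pairs $(d, c)\in F^2$ are always regarded as column vectors.

\begin{lemma}\label{kubota} There is a multiplicative map $\kappa:\Delta\to\mu_n$, with $\kappa(\alpha_{x, j}) = 1$, such that
\[
	\leg{d'}{c'} = \kappa(\delta)\leg{d}{c}, \hspace{20pt} (d', c') := \delta(d, c),
\]
for all coprime $c, d\in 1+n^2\oo$, provided that $\delta\in\Gamma$ or that $c$ is prime to $p$. It is trivial on the upper and on the lower triangular elements of $\Gamma$.
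\end{lemma}

\begin{proof} The reciprocity law gives $\leg{d}{c} = \leg{c}{d}$. By Kubota's theorem \cite[\S 3, Proposition 1]{Kubota}, the map $\kappa_0:\sm{A}{B}{C}{D}\mapsto\leg{C}{D}$, with value $1$ if $C = 0$, is a character of the principal congruence subgroup of level $n^2$. Take $\gamma_1$ in that subgroup with first column $(d, d-c)$. Then $\leg{c}{d} = \kappa_0(\gamma_1^{-1})$, and $(d, c)$ is the first column of $\sigma\gamma_1$, where $\sigma = \sm{1}{0}{1}{-1}$. So the formula holds for $\gamma\in\Gamma$, with $\kappa(\gamma) = \kappa_0(\sigma^{-1}\gamma\sigma)^{-1}$.

If $c$ is prime to $p$, then it holds for $\alpha_{x, j}$ because $\varpi$ is an $n$th power. Such pairs are preserved by $\Delta$, so (\ref{cosets}) gives the general case and multiplicativity. The last statement follows from the formula and reciprocity.
\end{proof}

Let $\mathcal{O}$ be the ring of integers of a finite extension of $\Q_p$ containing all conjugates of $F$. Let $R$ be a complete noetherian semi-local $\mathcal{O}$-algebra with finite residue fields, and let $\psi:G\to R^{\times}$ be a continuous character. The module $\mathscr{C}(R)$ of continuous functions $\oo_p\to R$ has the right action of $\Delta$ given by
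\begin{align}
	(\eta|\delta)(z) := \kappa(\delta)\lambda(Cz+D)\eta(\delta z), \hspace{20pt} \lambda(x) := \psi(x_{\Sigma})^{-1}\psi(x_{\Sig})x^{[-2]}. \label{action}
\end{align}
The factor $\kappa$ is what makes the cohomology of $\Gamma$ metaplectic; see \cite[Section 2.3]{HL} for the adelic interpretation.

Suppose that $\psi$ is regular. Then $\lambda(x) = \lambda_0(x)x^{[a-2]}\bar{x}^{[b]}$ with $\lambda_0 := \chi_{\Sigma}^{-1}\chi_{\Sig}$. Let $V$ be the space of polynomials over $\Qb$ in variables $z_{\tau}$ and $\bar{z}_{\tau}$, of degrees at most $a_{\tau}-2$ and $b_{\tau}$ respectively, with the algebraic action
\[
	(P\|\delta)(z) := (Cz+D)^{[a-2]}\overline{(Cz+D)}^{[b]}P(\delta z).
\]
Take $m\geq 1$ such that $\chi$ is defined modulo $\varpi^m$, let $H_m$ be the space of functions $\oo/\varpi^m\to\Qb$, and put $L_m := H_m\otimes V$. This is a space of functions on $\oo_p$ which is stable under (\ref{action}). Indeed $(hP)|\delta = (h|\delta)(P\|\delta)$, where $h|\delta$ is defined by (\ref{action}) with $\lambda_0$ in place of $\lambda$.

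Let $\Gamma[m]\subseteq\Gamma$ be defined by $C\in\varpi^m\oo$. It preserves $V\subseteq L_m$, on which it acts by $\vartheta(\gamma)P\|\gamma$, where $\vartheta(\gamma) := \kappa(\gamma)\lambda_0(D)$. We write $V_{\vartheta}$ for this module. Scalars are extended from $\Qb$ to $\C$ or $\Qb_p$ without comment, and a star denotes the dual.

Classes in $H^{\bullet}(\Gamma, L_m^*)$ are represented by linear maps $\omega$, from $L_m$ to closed differential forms on the product of hyperbolic spaces
\[
	\mathbb{H} := \{(z, t)\mid z\in\C^{\Phi},\ t\in\R_{>0}^{\Phi}\},
\]
which satisfy $\gamma^*\omega(\eta) = \omega(\eta|\gamma)$. The same applies to $H^{\bullet}(\Gamma[m], V_{\vartheta}^*)$. By (\ref{cosets}), both spaces carry the operators
\[
	(T_j\omega)(\eta) := \sum_{x\in f\oo/f\varpi^j\oo}(\alpha_{x, j}^{-1})^*\omega(\eta|\alpha_{x, j}).
\]
Put $U := T_1$, so that $T_j = U^j$. The \emph{ordinary part} is the sum of the generalised eigenspaces of $U$ whose eigenvalues are $p$-adic units. Since $L_m|\alpha_{x, m}\subseteq V$, the formula for $T_m$ also defines a map $H^{\bullet}(\Gamma[m], V_{\vartheta}^*)\to H^{\bullet}(\Gamma, L_m^*)$. Its composite with restriction, in either order, is $U^m$. Hence restriction is an isomorphism
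\begin{align}
	H^{\bullet}(\Gamma, L_m^*)^{\ord}\cong H^{\bullet}(\Gamma[m], V_{\vartheta}^*)^{\ord}. \label{levels}
\end{align}

\section{Complex double Dirichlet series}
\label{seriessection}

\noindent Fix $c_0, d_0\in 1+n^2\oo$, and let $\PP$ be the set of coprime pairs $(d, c)\in\oo^2$ with $c\equiv c_0$ and $d\equiv d_0\pmod f$. Let $\psi_i = \chi_i\psi_{i, \infty}$, for $i = 1, 2$, be critical characters of types $(a_i, b_i)$ and weights $w_i$. Define
\begin{align}
	Z(s; \psi_1, \psi_2) := \sum_{\substack{(d, c)\in\PP/(\UU\times\UU) \\ (cd,\, p) = 1}}\leg{d}{c}\psi_1(c)\psi_2(d)\Nm(d/c)^s. \label{Z}
\end{align}
The summand is well defined by reciprocity. This is the series of \cite{FHL} and \cite{BGL}, restricted to coprime pairs and taken over one pair of ray classes at a time. We do not require $c_0$ and $d_0$ to be prime to $f$, and this allows for non-principal classes.

The series converges absolutely for $1-\frac{w_1}{2}<\mathrm{Re}(s)<\frac{w_2}{2}-1$. This strip is non-empty if $w_1+w_2\geq 5$, and it contains $0$ if $w_1, w_2\geq 3$.

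\begin{definition}\label{admissible} A pair $(\psi_1, \psi_2)$ of critical characters is \emph{admissible} if $w_1+w_2\geq 5$, and if $\chi_{1, \Sigma}$, $\chi_{2, \Sigma}$ and their product all have the same conductor $\mm$, which is divisible by $\pp^2$ for every $\pp\in\Sigma$.
\end{definition}

No condition is imposed at $\Sig$. For an admissible pair we shall see in Proposition \ref{period} that (\ref{Z}) continues to an entire function of $s$, and we write $Z(\psi_1, \psi_2)$ for its value at $0$. The factors at infinity and at $p$ in the interpolation formula are Euler's beta function and a Jacobi sum:
\begin{align*}
	\mathrm{B}(a_1, a_2) &:= \prod_{\tau\in\Phi}\int_0^{\infty}\frac{r^{a_{1, \tau}-1}\,dr}{(1+r)^{a_{1, \tau}+a_{2, \tau}}} = \prod_{\tau\in\Phi}\frac{(a_{1, \tau}-1)!\,(a_{2, \tau}-1)!}{(a_{1, \tau}+a_{2, \tau}-1)!}, \\
	J(\chi_1, \chi_2) &:= \frac{1}{\Nm(\mm)}\sum_{y,\, 1-y\,\in\,(\oo/\mm)^{\times}}\chi_{1, \Sigma}(y)^{-1}\chi_{2, \Sigma}(1-y)^{-1}.
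\end{align*}
As the three characters are primitive, $|J(\chi_1, \chi_2)| = \Nm(\mm)^{-1/2}$. In particular it is non-zero.

\section{Eisenstein cohomology}
\label{eissection}

\noindent Let $\psi$ be regular. In this section the cohomology in degree $g$ is identified with a space of functions on the cusps, and we find the cusps that control the ordinary part.

For $P\in V$, let $P^{\sharp}(z)$ be the coefficient of $\bar{z}^{[b]}$ in $P$. Put $e_1 := (1, 0)$. For $0\neq v\in F^2$, choose $g_v\in SL_2(F)$ with $g_ve_1 = v$, and define closed $g$-forms on $\mathbb{H}$ by
\[
	\Omega_{e_1}(P) := P^{\sharp}(z)\bigwedge_{\tau\in\Phi}dz_{\tau}, \hspace{20pt} \Omega_v(P) := (g_v^{-1})^*\Omega_{e_1}(P\|g_v).
\]
These do not depend on the choice of $g_v$. For $\delta\in GL_2(F)$ and $c\in F^{\times}$ we have
\begin{align}
	\delta^*\Omega_{\delta v}(P) = (\det\delta)^{[1-a]}\,\Omega_v(P\|\delta), \hspace{20pt} \Omega_{cv} = \psi_{\infty}(c)\Omega_v, \label{equivariance}
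\end{align}
as one checks for $v = e_1$ and $\delta$ diagonal. Taking $g_v = \sm{\rho}{-1}{1}{0}$ gives
\begin{align}
	\Omega_{(\rho, 1)}(P) = P(\zeta, \bar{\rho})\,(\rho-\zeta)^{[-a]}\bigwedge_{\tau\in\Phi}d\zeta_{\tau}, \hspace{20pt} \zeta := \rho+\frac{|z-\rho|^2+t^2}{\bar{z}-\bar{\rho}}, \label{explicit}
\end{align}
where $\zeta$ is formed one embedding at a time.

Next consider a lattice of translations $z\mapsto z+y$, acting algebraically on $V^*$. The module $V^*$ is a tensor product over all $2g$ embeddings $\sigma$. The factor at $\sigma$ has an invariant vector, namely the leading coefficient, and a $1$-cocycle, namely $y\mapsto\int_0^{\sigma(y)}$. For a set $S$ of embeddings, let $c_S$ be the cup product of the cocycles for $\sigma\in S$ and the invariant vectors for $\sigma\notin S$. By van Est's theorem \cite{vanEst} the cohomology of the lattice is that of its Lie algebra, and so the $c_S$ form a basis. We normalise the sign of $c_{\Phi}$ so that it is the class of $\Omega_{e_1}$, and we transport the $c_S$ to any other cusp by $g_v$.

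Let $\Gamma'\subseteq\Gamma$ be of finite index, and let $\mathcal{E}(\Gamma')$ be the space of $\Gamma'$-invariant functions $\varphi$ on $F^2\setminus\{0\}$ with $\varphi(cv) = \psi_{\infty}(c)^{-1}\varphi(v)$. The pointwise norm of $\Omega_{e_1}$ is proportional to $\prod_{\tau}t_{\tau}^{w/2}$. Since $\frac{w}{2}>2$, the Eisenstein series
\[
	\Eis(\varphi) := \sum_{v\in\mathbb{P}^1(F)}\varphi(v)\Omega_v
\]
converges absolutely. The following is a case of Harder's theory \cite{Harder1}. We recall the argument, since we need it for non-congruence subgroups.

\begin{proposition}\label{harder} The map $\Eis:\mathcal{E}(\Gamma')\to H^g(\Gamma', V^*)$ is an isomorphism, and it is defined over $\Qb$. The restriction of $\Eis(\varphi)$ to the unipotent stabiliser of $v$ is $\varphi(v)c_{\Phi}$ plus a multiple of $c_{\bar{\Phi}}$.
\end{proposition}

\begin{proof} The stabiliser of a cusp is an extension, by a lattice of translations, of a subgroup $\UU'\subseteq\UU$ of finite index. A unit $\varepsilon$ acts on $c_S$ by a scalar of absolute value $\prod_{\tau}|\tau(\varepsilon)|^{\pm e_{\tau}}$, with a fixed sign, where
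\[
	e_{\tau} = w-2+2b_{\tau}, \hspace{15pt} w-4, \hspace{15pt} -w, \hspace{15pt} -w-2-2b_{\tau}
\]
according as $S\cap\{\tau, \bar{\tau}\}$ is $\emptyset$, $\{\bar{\tau}\}$, $\{\tau\}$ or $\{\tau, \bar{\tau}\}$. If $c_S$ is invariant, then $e_{\tau}$ is independent of $\tau$. The four ranges of values are disjoint, so $S$ is $\emptyset$, $\bar{\Phi}$, $\Phi$ or $\Phi\cup\bar{\Phi}$. Since $\UU'$ has rank $g-1$, the cohomology of the boundary component in degrees $g$ and $2g-1$ involves only $c_{\Phi}$ and $c_{\bar{\Phi}}$, multiplied in the second case by a generator $o$ of $H^{g-1}(\UU')$. Poincar\'e duality pairs $c_{\bar{\Phi}}$ perfectly with $c_{\Phi}o$, and trivially with $c_{\bar{\Phi}}o$.

Move the cusp to $e_1$. The constant term of $\Eis(\varphi)$ is $\varphi(e_1)\Omega_{e_1}$ plus a multiple of $\int_{F\otimes\R}\Omega_{(\rho, 1)}d\rho$. By (\ref{equivariance}), these two forms are eigenvectors for $\diag(y, y^{-1})$, $y\in\R_{>0}$, with the distinct exponents $-gw$ and $g(w-4)$. So the second has no component along $c_{\Phi}$, which proves the statement about restriction. The same argument applies to the Eisenstein series formed from $\Omega_v\wedge o$, with $o$ represented by a dilation-invariant form in the $d\log t_{\tau}$. It gives classes of degree $2g-1$ whose components along $c_{\Phi}o$ at the various cusps are arbitrary.

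Now let $\xi\in H^g(\Gamma', V^*)$ have no component along $c_{\Phi}$ at any cusp. By Stokes' theorem, its restriction to the boundary is orthogonal to the classes just constructed, so this restriction is zero. Then $\xi$ comes from cohomology with compact support, and is represented by a square-integrable harmonic form. There are none, because $a_{\tau}-2\neq b_{\tau}$ and so $V$ is not isomorphic to its conjugate dual \cite[II.6.12]{BW}. Therefore taking components along $c_{\Phi}$ is inverse to $\Eis$, and this operation is defined over $\Qb$.
\end{proof}

Apply this with $\Gamma'\subseteq\Gamma[m]$ acting trivially on $H_m$. A class $\xi\in H^g(\Gamma[m], V_{\vartheta}^*)$ then corresponds to a function $\varphi_{\xi}$ with $\varphi_{\xi}(\gamma v) = \vartheta(\gamma)\varphi_{\xi}(v)$. A class $\xi\in H^g(\Gamma, L_m^*)$ gives, for each $h\in H_m$, the function $\varphi_{\xi, h}$ attached to $P\mapsto\xi(hP)$. By (\ref{equivariance}), for $\xi\in H^g(\Gamma[m], V_{\vartheta}^*)$ we have
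\begin{align}
	\varphi_{T_j\xi, h}(v) = (\varpi^j)^{[a-1]}\sum_{x\in f\oo/f\varpi^j\oo}h(x)\varphi_{\xi}(\alpha_{x, j}^{-1}v), \label{hecke}
\end{align}
where either $j = m$, or $j$ is arbitrary and $h = 1$.

Call $v = (d, c)$ \emph{primitive} if it is integral and non-zero modulo each $\pp\mid p$. The \emph{type} of $v$, and of the line through $v$, is then the set of $\pp\mid p$ dividing $c$.

\begin{proposition}\label{injective} Let $\xi\in H^g(\Gamma[m], V_{\vartheta}^*)^{\ord}$. If $\varphi_{\xi}(d, c) = 0$ for all primitive $(d, c)$ of type $\Sigma$ with $c\in\varpi_{\Sigma}^m\oo_p$, then $\xi = 0$.
\end{proposition}

\begin{proof} Let $v = (d, c)$ be primitive of type $I$, and let $I'$ be the complement of $I$. The line through $\alpha_{x, j}^{-1}v = \varpi^{-j}(d-cx, \varpi^jc)$ has type containing $I$. Its type equals $I$ exactly when $d\equiv cx\pmod{\varpi_{I'}^j}$, and then $\varpi_I^j\alpha_{x, j}^{-1}v$ is primitive. So the functions $\varphi$ have a $U$-stable filtration whose graded pieces are indexed by the types. On the piece of type $I$, the operator $U^j$ is given by the terms of (\ref{hecke}) with $d\equiv cx\pmod{\varpi_{I'}^j}$. These are indexed by $x\in\oo/\varpi_I^j$.

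Any $\varphi$ is $p$-adically bounded on primitive vectors, as there are finitely many classes of cusps. So each of these values $\varphi(\alpha_{x, j}^{-1}v)$ is $O(|\psi_{\infty}(\varpi_I)|_p^j)$.

Let $\gamma\in\ker\vartheta$ fix $v$. By (\ref{cosets}) we have $\gamma\alpha_{x, j} = \alpha_{x', j}\gamma'$, with $x'\equiv\gamma x\pmod{\varpi^j}$ and $\gamma'\in\ker\vartheta$. Hence the terms for $x$ and $x'$ are equal. At $\pp\in I$, the map $z\mapsto z/(d(d-cz))$ is an isometry of $\oo_{\pp}$ which turns these $\gamma$ into a lattice of translations. So the terms are constant on the cosets of an open subgroup of $\prod_{\pp\in I}\oo_{\pp}$ that is independent of $j$. It follows that $U^j = O(|u_I|_p^j)$ on the piece of type $I$, where
\begin{align}
	u_I := \varpi^{[a-1]}\,\Nm(\varpi_I)\,\psi_{\infty}(\varpi_I), \hspace{20pt} |u_I|_p = \left|\varpi_{\Sigma\setminus I}^{[a-1]}\ \bar{\varpi}_{I\setminus\Sigma}^{[b+1]}\right|_p. \label{slope}
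\end{align}
This is less than $1$ unless $I = \Sigma$. So only the piece of type $\Sigma$ has an ordinary part, and $\xi$ is determined by its image there. By hypothesis that image is killed by $U^m$, and so it is zero.
\end{proof}

\section{An ordinary Eisenstein series}
\label{ordsection}

\noindent Let $(\psi_1, \psi_2)$ be admissible, with $\mm = \prod_{\pp\in\Sigma}\pp^{r_{\pp}}$. Put $\psi := \psi_1\psi_2$ and $\chi := \chi_1\chi_2$, and take $m$ so large that $\chi_1$ and $\chi_2$ are defined modulo $\varpi^m$. Define
\begin{align}
	\varphi(d, c) := \leg{d}{c}\chi_{\Sigma}(d)\chi_{\Sig}(c) \hspace{15pt}\text{if $(d, c)\in\PP$ has type $\Sigma$ and $c\in\mm$}. \label{phi}
\end{align}
Extend $\varphi$ by $\varphi(cv) = \psi_{\infty}(c)^{-1}\varphi(v)$, and by zero on the lines that contain no such pair. This is consistent, because two pairs of $\PP$ on one line differ by an element of $\UU$, on which $\psi$ is trivial. By Lemma \ref{kubota} we have $\varphi(\gamma v) = \vartheta(\gamma)\varphi(v)$ for $\gamma\in\Gamma[m]$. So $\Eis(\varphi)$ is a class in $H^g(\Gamma[m], V_{\vartheta}^*)$, defined over $\Qb$.

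The sums (\ref{hecke}) for this class are evaluated by two lemmas. The first produces cancellation, and it rests on the fact that the residue symbol sees $d$ only modulo $\pp$, whereas $\chi$ sees more.

\begin{lemma}\label{cancel} Let $\rho\in F$ and $\pp\in\Sigma$. Let $x, x'\in f\oo$ be congruent modulo $(\varpi/\varpi_{\pp})^j$, and suppose that $\rho-x' = y(\rho-x)$ with $y\in 1+\pp^{r_{\pp}-1}\oo_{\pp}$. Then
\[
	\varphi(\alpha_{x', j}^{-1}(\rho, 1)) = \chi_{\pp}(y)\,\varphi(\alpha_{x, j}^{-1}(\rho, 1)).
\]
\end{lemma}

\begin{proof} By symmetry we may assume that the right-hand side is non-zero, so that $(\rho-x)/\varpi^j = d/c$ with $(d, c)$ as in (\ref{phi}). Write $(\rho-x')/\varpi^j = d'/c$. Away from $\pp$ the difference $d'-d$ is divisible by $fc$, and at $\pp$ we have $d' = yd$. So $(d', c)\in\PP$. Since $r_{\pp}\geq 2$, we have $d'\equiv d$ modulo every prime dividing $c$, and the residue symbols agree.
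\end{proof}

The second lemma gives the main terms. Put $u := u_{\Sigma}\,\chi_{\Sig}(\varpi_{\Sigma})\chi_{\Sigma}(\varpi_{\Sig})^{-1}$, which is a $p$-adic unit by (\ref{slope}).

\begin{lemma}\label{mainterms} Let $v = (d, c)$ be primitive with $\varpi^jc\in\mm\oo_p$, and let $h$ be defined modulo $\varpi^j$. Consider the part of the right-hand side of (\ref{hecke}), for the function $\varphi$, in which $d-cx$ is a unit at $\Sigma$. It is zero unless $c$ is a unit at $\Sig$ and the line through $v$ meets $\PP$. If $c$ is a unit at $\Sig$ and $v\in\PP$, then it equals
\[
	u^j\leg{d}{c}\chi_{\Sig}(c)\int_{\oo_{\Sigma}}h(x, d/c)\,\chi_{\Sigma}(d-cx)\,dx.
\]
Here $(x, d/c)\in\oo_{\Sigma}\times\oo_{\Sig}$, the character $\chi_{\Sigma}$ is extended by zero, and $\oo_{\Sigma}$ has volume $1$.
\end{lemma}

\begin{proof} A term can be non-zero only if $\alpha_{x, j}^{-1}v$ has type $\Sigma$. This requires $c$ to be a unit at $\Sig$ and $d\equiv cx\pmod{\varpi_{\Sig}^j}$. Then $\alpha_{x, j}^{-1}v = \varpi_{\Sigma}^{-j}(d', c')$, where
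\[
	(d', c') = \left((d-cx)\varpi_{\Sig}^{-j},\ \varpi_{\Sigma}^jc\right)
\]
is primitive. This pair lies in $\PP$ if and only if $(d, c)$ does, and the same holds after scaling both by a $p$-adic unit of $F$. If they lie in $\PP$, then $\leg{d'}{c'} = \leg{d}{c}$, since $\varpi_{\Sigma}$ and $\varpi_{\Sig}$ are $n$th powers. Now substitute into (\ref{phi}) and sum over $x$ modulo $\varpi_{\Sigma}^j$.
\end{proof}

\begin{proposition}\label{eigen} We have $U\Eis(\varphi) = u\Eis(\varphi)$.
\end{proposition}

\begin{proof} By equivariance, it is enough to compare the two functions at primitive $v = (d, c)$ with $c\neq 0$. If $c\in\mm\oo_p$, then $d-cx$ is always a unit at $\Sigma$, and Lemma \ref{mainterms} with $h = 1$ and $j = 1$ gives the result.

Otherwise $\varphi(v) = 0$, and $\rho = d/c$ lies in $\pp^{1-r_{\pp}}\oo_{\pp}$ for some $\pp\in\Sigma$. The group $1+\pp^{r_{\pp}-1}\oo_{\pp}$ then acts on the $\pp$-component of $x$ by $\rho-x\mapsto y(\rho-x)$. By Lemma \ref{cancel} it multiplies the terms of (\ref{hecke}) by the non-trivial character $\chi_{\pp}$, so their sum is zero.
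\end{proof}

\begin{definition} Put $E_{\psi} := u^{-m}T_m\Eis(\varphi)$. We use the same symbol for its class, which lies in $H^g(\Gamma, L_m^*)^{\ord}$ and is defined over $\Qb$. Write $\varphi_h := \varphi_{E_{\psi}, h}$.
\end{definition}

Two choices of $h$ will be needed. For $v = (d, c)$ primitive of type $\Sigma$, put $h_v(z) := \chi_{\Sigma}(d-cz)^{-1}$. Also put
\[
	\theta(z) := \chi_{1, \Sigma}(-z)^{-1}\chi_{2, \Sig}(z)
\]
for $z\in\oo_p^{\times}$, and $\theta(z) := 0$ otherwise.

\begin{proposition}\label{coefficients} \textup{(i)} Let $v = (d, c)$ be primitive of type $\Sigma$. If $v\in\PP$, then $\varphi_{h_v}(v) = \leg{d}{c}\chi_{\Sig}(c)$. If the line through $v$ does not meet $\PP$, then $\varphi_{h_v}(v) = 0$.

\textup{(ii)} If $(d, c)\in\PP$ and $cd$ is prime to $p$, then
\[
	\varphi_{\theta}(d, c) = J(\chi_1, \chi_2)\leg{d}{c}\chi_1(c)\chi_2(d).
\]
The function $\varphi_{\theta}$ vanishes on all lines that contain no such pair.
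\end{proposition}

\begin{proof} Part (i) is immediate from Lemma \ref{mainterms}.

For (ii), note that $\varphi_{\theta}(e_1) = 0$ because $\varphi(e_1) = 0$, and consider $v = (\rho, 1)$. Only units $x$ occur in (\ref{hecke}). A non-zero term requires $\rho\equiv x\pmod{\varpi_{\Sig}^m}$, so we may assume that $\rho$ is a unit at $\Sig$. Let $\pp\in\Sigma$, and multiply the $\pp$-component of $x$ by $y\in 1+\pp^{r_{\pp}-1}\oo_{\pp}$. By Lemma \ref{cancel}, this multiplies the term by $\chi_{1, \pp}(y)^{-1}$ if $|\rho|_{\pp}>1$, and by $\chi_{2, \pp}(y)$ if $|\rho|_{\pp}<1$. Both characters are non-trivial, so the sum vanishes unless $\rho\in\oo_p^{\times}$.

In that case, sort the terms by the set of $\pp\in\Sigma$ with $x\equiv\rho\pmod{\pp}$. If this set contains $\pp$, then the action $\rho-x\mapsto y(\rho-x)$ fixes $\theta(x)$ and multiplies the term by $\chi_{\pp}(y)$. So only the terms covered by Lemma \ref{mainterms} survive. In the integral there, substitute $x = -\frac{d}{c}\cdot\frac{y}{1-y}$ to obtain
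\[
	\int_{\oo_{\Sigma}^{\times}}\chi_{1, \Sigma}(-x)^{-1}\chi_{\Sigma}(d-cx)\,dx = \chi_{1, \Sigma}(c)\chi_{2, \Sigma}(d)J(\chi_1, \chi_2).
\]
The remaining factor is $\chi_{\Sig}(c)\chi_{2, \Sig}(d/c) = \chi_{1, \Sig}(c)\chi_{2, \Sig}(d)$.
\end{proof}

\section{An integral expression}
\label{intsection}

\noindent We keep the notation of the previous section, and express $Z(\psi_1, \psi_2)$ as the value of $E_{\psi}$ on a cycle.

Embed $\UU$ in $\Gamma$ by $\varepsilon\mapsto\diag(\varepsilon, \varepsilon^{-1})$. Let $\Gamma_{\infty}$ and $\Gamma_0$ be the upper and lower triangular subgroups of $\Gamma$, with unipotent parts $N_{\infty}$ and $N_0$. Define
\begin{align}
	\eta(z) := \psi_1((-z)_{\Sigma})^{-1}\,\psi_2(z_{\Sig})\,z^{[-1]} \label{eta}
\end{align}
for $z\in\oo_p^{\times}$, and $\eta(z) := 0$ otherwise. By (\ref{action}), a unit $\varepsilon\in\UU$ multiplies $\eta$ by $\psi_1(\varepsilon)^{-1}\psi_2(\varepsilon) = 1$. We have $\eta = \theta P_0\in L_m$, where
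\[
	P_0 := (-1)^{[a_1]}z^{[a_1-1]}\bar{z}^{[b_2]}.
\]

Let $H_{\infty}\subseteq H_m$ be the sum of the non-trivial eigenspaces of $N_{\infty}$. Let $H_0'$ be the sum of the non-trivial eigenspaces of $N_0$ on those functions in $H_m$ that are supported on $\oo_p^{\times}$. We have $\theta\in H_{\infty}$, since $\theta$ has mean zero. We also have $\theta\in H_0'$, since
\[
	\left(\theta\big|\sm{1}{0}{C}{1}\right)(z) = \theta(z)\,(\chi_{2, \Sigma}^{-1}\chi_{1, \Sig})(1+Cz)
\]
has mean zero over $C\in\qq\oo_p$. So $\eta$ lies in the $\Gamma_{\infty}$-module $W_{\infty} := H_{\infty}\otimes V$ and in the $\Gamma_0$-module $W_0 := H_0'\otimes V$.

For $i\in\{0, \infty\}$ the group $N_i$ acts unipotently on $V$, so $H_{\bullet}(N_i, W_i) = 0$, and hence $H_{\bullet}(\Gamma_i, W_i) = 0$. Fix a $(g-1)$-cycle $[\UU]$ representing the fundamental class of $\UU$. There are then $g$-chains $\cc_i$ of $\Gamma_i$, with coefficients in $W_i$ and unique up to boundaries, such that
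\begin{align}
	\partial\cc_{\infty} = \partial\cc_0 = \eta\otimes[\UU]. \label{closing}
\end{align}
Let $\zz(\psi_1, \psi_2)\in H_g(\Gamma, L_m)$ be the class of $\cc_{\infty}-\cc_0$. It is defined over $\Qb$.

\begin{proposition}\label{period} The function $Z(s; \psi_1, \psi_2)$ is entire, and
\[
	\langle E_{\psi}, \zz(\psi_1, \psi_2)\rangle = \pm 2^{g-1}J(\chi_1, \chi_2)\,\mathrm{B}(a_1, a_2)\,Z(\psi_1, \psi_2),
\]
with a sign depending only on orientations. In particular, $Z(\psi_1, \psi_2)\in\Qb$.
\end{proposition}

\begin{proof} Let $X := \UU\backslash\{(0, t)\in\mathbb{H}\}$, and consider
\[
	I(s) := \int_X\prod_{\tau\in\Phi}t_{\tau}^{2s}\cdot E_{\psi}(\eta).
\]
If $h$ is a non-trivial eigenvector of $N_i$, then the Eisenstein series $P\mapsto E_{\psi}(hP)$ transforms under $N_i$ by a non-trivial character, and so has no constant term at the cusp $i$. Hence $E_{\psi}$ decays rapidly at $i$ when evaluated on $W_i$. In particular $I(s)$ is entire.

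On $z = 0$, the function $\zeta$ of (\ref{explicit}) equals $-\rho r$, where $r = t^2/|\rho|^2$. Taking $\rho = d/c$ gives
\[
	\int_{\R_{>0}^{\Phi}}\prod_{\tau\in\Phi}t_{\tau}^{2s}\cdot\Omega_{(d, c)}(P_0) = \mathrm{B}(a_1+s, a_2-s)\,\psi_{1, \infty}(c)\psi_{2, \infty}(d)\,\Nm(d/c)^s.
\]
For $s$ in the strip of convergence of (\ref{Z}), this integral converges absolutely and we may unfold. The unit $\varepsilon$ sends $d/c$ to $\varepsilon^2d/c$, and $[\UU:\UU^2] = 2^{g-1}$. So Proposition \ref{coefficients}(ii) gives
\[
	I(s) = 2^{g-1}J(\chi_1, \chi_2)\,\mathrm{B}(a_1+s, a_2-s)\,Z(s; \psi_1, \psi_2).
\]
As $1/\mathrm{B}(a_1+s, a_2-s)$ is entire, so is $Z(s; \psi_1, \psi_2)$.

Now truncate $X$ by horospheres about $0$ and $\infty$. The horosphere about $i$ is contractible and stable under $\Gamma_i$, so we may realise $\cc_i$ in it, with boundary the corresponding end of the truncated $X$. The three pieces together represent $\pm\zz(\psi_1, \psi_2)$. Push the horospheres out to the cusps. By the rapid decay, the integrals over the $\cc_i$ tend to zero, and so the pairing is $\pm I(0)$. Both of its arguments are defined over $\Qb$.
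\end{proof}

\section{Cycles in $p$-adic families}
\label{familysection}

\noindent We return to a general continuous character $\psi:G\to R^{\times}$. Let $\mathscr{D}(R)$ be the module of $R$-valued measures on $\oo_p$, which is dual to $\mathscr{C}(R)$. By \cite{BS} there is a finite resolution $\mathcal{F}_{\bullet}$ of $\Z$ by free $\Z[\Gamma]$-modules of finite rank. The following control theorem is standard in the absence of $\kappa$, see \cite{Hida} and \cite{AS}, and the proof is unaffected by it.

\begin{proposition}\label{control} The complex $\Hom_{\Gamma}(\mathcal{F}_{\bullet}, \mathscr{D}(R))$ has a direct summand $K^{\bullet}(R)$ whose terms are finitely generated projective $R$-modules, and whose formation commutes with continuous base change. If $R$ is the ring of integers of a finite extension of $\Q_p$ and $\psi$ is regular, then restriction to $L_m$ gives an isomorphism
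\[
	H^{\bullet}(K^{\bullet}(R)\otimes_R\Qb_p)\cong H^{\bullet}(\Gamma, L_m^*)^{\ord}.
\]
\end{proposition}

\begin{proof} Put $\alpha = \alpha_{0, 1}$, and choose a chain map $\mathcal{F}_{\bullet}\to\mathcal{F}_{\bullet}$ over $\Z$ that is equivariant for $\gamma\mapsto\alpha^{-1}\gamma\alpha$ on $\Gamma\cap\alpha\Gamma\alpha^{-1}$. It lifts $U$ to an endomorphism $\tilde{U}$ of $\Hom_{\Gamma}(\mathcal{F}_{\bullet}, M)$, for all left $\Delta$-modules $M$ at once. In terms of bases of $\mathcal{F}_{\bullet}$, the entries of $\tilde{U}^j$ are integral combinations of elements of $\Delta$ of determinant $\varpi^j$. Since $\mathscr{D}(R)$ is an inverse limit of finite $\Delta$-modules, the idempotent $e := \lim_j\tilde{U}^{j!}$ exists. Let $K^{\bullet}(R)$ be its image.

Suppose that $M\subseteq\mathscr{D}(R)$ is the annihilator of a $\Delta$-stable module of functions which contains $1$. For any $\eta\in\mathscr{C}(R)$, and $\delta\in\Delta$ of determinant $\varpi^j$, the difference $\eta|\delta-\eta(\delta 0)\cdot(1|\delta)$ tends to zero as $j\to\infty$, uniformly in $\delta$. So $e$ kills all cochains with values in $M$.

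Modulo the radical of $R$, the constant functions are $\Delta$-stable, because $1+\qq\oo_p$ is a pro-$p$ group. So $K^{\bullet}(R)$ is finite modulo the radical, and it is finitely generated by the compact form of Nakayama's lemma. Its terms are summands of products of copies of $R$, so they are flat, and hence projective. The statement on base change follows from $\mathscr{D}(R)\hat{\otimes}_RR' = \mathscr{D}(R')$. For the last statement take $M$ to be the annihilator of $L_m$, and note that the image of $\mathscr{D}(R)$ spans $L_m^*$.
\end{proof}

Let $K_{\bullet}(R)$ be the $R$-dual complex. A cycle of $\Gamma$ with coefficients in $\mathscr{C}(R)$ is a linear form on cochains, so we have a map
\begin{align}
	H_g(\Gamma, \mathscr{C}(R))\to H_g(K_{\bullet}(R)) \label{cyclemap}
\end{align}
that is compatible with base change and with the pairings. We now construct two kinds of classes on the left.

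\paragraph{The toric cycle.} Let $\psi_1, \psi_2:G\to R^{\times}$ be continuous characters with product $\psi$. Then (\ref{eta}) defines a $\UU$-invariant element $\eta\in\mathscr{C}(R)$. Put $\mathscr{C}_{\infty} := \mathscr{C}(R)$, and let $\mathscr{C}_0$ be the $\Gamma_0$-submodule of functions supported on $\oo_p^{\times}$.

\begin{proposition}\label{toric} There is a class $\zz_R\in H_g(\Gamma, \mathscr{C}(R))$, compatible with base change, which is the image of $\zz(\psi_1, \psi_2)$ after extending scalars to $\Qb_p$ whenever $(\psi_1, \psi_2)$ is admissible.
\end{proposition}

\begin{proof} The group $N_{\infty}$ acts on $\mathscr{C}_{\infty}$ by translations. So does $N_0$ on $\mathscr{C}_0$, once each function $\eta'(z)$ is replaced by $\lambda(z)\eta'(1/z)$. In both cases we obtain finitely many copies of the module of continuous functions on $\Z_p^{2g}$, with $\Z^{2g}$ acting by translation. The homology of this module is the Koszul homology of the $2g$ difference operators. These shift the Mahler basis, so it is concentrated in degree $2g$. Therefore
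\[
	H_{g-1}(\Gamma_i, \mathscr{C}_i) = H_g(\Gamma_i, \mathscr{C}_i) = 0, \hspace{20pt} i\in\{0, \infty\}.
\]
So (\ref{closing}) can be solved with coefficients in $\mathscr{C}_i$, uniquely up to boundaries. Let $\zz_R$ be the class of $\cc_{\infty}-\cc_0$. Both assertions follow from this uniqueness, since $W_i\subseteq\mathscr{C}_i\otimes\Qb_p$ in the admissible case.
\end{proof}

\paragraph{The boundary cycles.} Let $v = (d, c)$ be primitive of type $\Sigma$. Take $g_v = \sm{d}{0}{c}{1/d}$ and put $n_v(y) := g_v\sm{1}{y}{0}{1}g_v^{-1}$. The elements $y\in F$ with $n_v(y)\in\Gamma\cap\ker\kappa$ form a lattice $Y$. Since $p\nmid n$, we have $Y\otimes\Z_p = \oo_{\Sigma}\times\qq\oo_{\Sig}$.

The action of $Y$ on $\mathscr{C}(R)$ extends continuously to $Y\otimes\Z_p$. The homology of $Y$ is therefore $\mathrm{Tor}$ over $\Z_p[[Y\otimes\Z_p]]$, and it can be computed by the Koszul complex of any $\Z_p$-basis of $Y\otimes\Z_p$. Fix once and for all a basis $y_1, \dots, y_g$ of $\oo_{\Sigma}$. The function
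\[
	\eta_v(z) := \lambda((d-cz)_{\Sigma})
\]
is invariant under $n_v(\oo_{\Sigma})$, because $(Cz+D)(d-c\,\delta z) = d-cz$ for $\delta = n_v(y)$. So $\eta_v\otimes y_1\wedge\cdots\wedge y_g$ is a Koszul cycle. Let $\bb_v\in H_g(\Gamma, \mathscr{C}(R))$ be its image, which is compatible with base change.

\begin{proposition}\label{boundary} There is a non-zero constant $\mathfrak{d}\in\mathcal{O}$ such that, for every regular $\psi$, every $\xi\in H^g(\Gamma, L_m^*)^{\ord}$ and every $v$ as above,
\[
	\langle\xi, \bb_v\rangle = \mathfrak{d}\,\bar{c}^{[b]}\,\varphi_{\xi, h_v}(v).
\]
If these pairings all vanish, then $\xi = 0$.
\end{proposition}

\begin{proof} We have $\eta_v = h_vP_v\in L_m$, with $P_v = (d-cz)^{[a-2]}$. The pairing is found by restricting $\xi$ to $Y$, extending it continuously to $Y\otimes\Z_p$, restricting to $\oo_{\Sigma}$, and evaluating on $\eta_v$. Shrinking $Y$ at $\Sig$ does not affect this, so we may assume that $Y$ fixes $h_v$. By Proposition \ref{harder}, the class $P\mapsto\xi(h_vP)$ on $Y$ is $\varphi_{\xi, h_v}(v)c_{\Phi}$ plus a multiple of $c_{\bar{\Phi}}$. Indeed this holds on a sublattice of finite index, and restriction to it is injective.

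The cocycles defining $c_{\Phi}$ and $c_{\bar{\Phi}}$ are polynomial, so they extend by the same formulae. Those defining $c_{\bar{\Phi}}$ vanish on $\oo_{\Sigma}$, since the embeddings $\bar{\tau}$ do. The polynomial $P_v\|g_v = \overline{(cz+d^{-1})}^{[b]}$ is constant in the $z_{\tau}$, and has leading coefficient $\bar{c}^{[b]}$. So $c_{\Phi}$, evaluated on it, is $\pm\bar{c}^{[b]}$ times the cup product of the homomorphisms $\tau:\oo_{\Sigma}\to\Qb_p$, for $\tau\in\Phi$. This proves the formula, with $\mathfrak{d} = \pm\det(\tau(y_i))\neq 0$ and a sign depending only on conventions.

If $c\in\varpi_{\Sigma}^m\oo_p$, then $h_v$ is constant. So the last statement follows from (\ref{levels}) and Proposition \ref{injective}.
\end{proof}

\section{$p$-adic interpolation}
\label{interpolation}

\subsection{Iwasawa algebras and the main theorem}

\noindent Put $\Lambda := \mathcal{O}[[G]]$ and $\Lambda_2 := \mathcal{O}[[G\times G]]$. These are the rings of $\mathcal{O}$-valued measures on $G$ and on $G\times G$, and we regard their elements as functions of characters:
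\[
	\nu_0(\psi) := \int_G\psi\,d\nu_0, \hspace{20pt} \nu(\psi_1, \psi_2) := \int_{G\times G}\psi_1(x)\psi_2(y)\,d\nu(x, y).
\]
Since $G$ has $\Z_p$-rank at least $g+1$, an element of $\Lambda_2$ is a bounded analytic function of at least $2g+2$ variables. A \emph{$p$-adic meromorphic function} is an element of the total ring of fractions of $\Lambda_2$. The diagonal embedding of $G$ makes $\Lambda_2\cong\Lambda[[G]]$ a flat $\Lambda$-algebra, and sends $\nu_0$ to the function $\nu_0(\psi_1\psi_2)$.

\begin{theorem}\label{main} Let $n\geq 2$, let $F$ be a totally imaginary field containing the $n$th roots of unity, and let $f$, $c_0$ and $d_0$ be as in Sections \ref{cohsection} and \ref{seriessection}. Let $p\nmid f$ be an odd prime, and let $\Phi$ be a $p$-ordinary CM type. There exist measures $\nu\in\Lambda_2$ and $\nu_0\in\Lambda$ with the following property. For every admissible pair $(\psi_1, \psi_2)$, the value $Z(\psi_1, \psi_2)$ is algebraic, $\nu_0(\psi_1\psi_2)\neq 0$, and
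\[
	\frac{\nu(\psi_1, \psi_2)}{\nu_0(\psi_1\psi_2)} = J(\chi_1, \chi_2)\,\mathrm{B}(a_1, a_2)\,Z(\psi_1, \psi_2).
\]
The element $\nu_0$ is not a zero divisor in $\Lambda_2$, and the quotient $\nu/\nu_0$ is uniquely determined by this formula.
\end{theorem}

\begin{definition} The \emph{$p$-adic double Dirichlet series} is the $p$-adic meromorphic function $\mathcal{Z}_p := \nu/\nu_0$.
\end{definition}

\begin{remark} No period occurs in the formula, and a denominator does. Both features can be seen by dropping the residue symbol. The sum over all coprime pairs of ideals is then $L(\psi_1)L(\psi_2)/L(\psi_1\psi_2)$. In this quotient the CM periods cancel, and the gamma factors and Gauss sums of \cite{Katz} combine into a beta function and a Jacobi sum. For $n\geq 2$ we do not identify $\nu_0$. The theorem shows that the poles of $\mathcal{Z}_p$ are confined by a condition on $\psi_1\psi_2$ alone, and that they avoid all admissible pairs.
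\end{remark}

\begin{corollary}\label{kummer} \textup{(i) (Kummer congruences.)} Let finitely many admissible pairs $(\psi_1, \psi_2)$ be given, with coefficients $\ell(\psi_1, \psi_2)\in\Qb_p$. Then
\[
	\left|\sum\ell(\psi_1, \psi_2)\,\nu_0(\psi_1\psi_2)J(\chi_1, \chi_2)\mathrm{B}(a_1, a_2)Z(\psi_1, \psi_2)\right|_p\leq\max_{x, y\in G}\left|\sum\ell(\psi_1, \psi_2)\psi_1(x)\psi_2(y)\right|_p.
\]

\textup{(ii)} Let $c_0 = d_0 = 1$, and let $\psi_1$ and $\psi_2$ be critical with $w_1+w_2\geq 5$. Then $Z$ is non-zero at infinitely many admissible twists of $(\psi_1, \psi_2)$ by characters of finite order.
\end{corollary}

\subsection{Proof of Theorem \ref{main}}

\noindent Algebraicity is part of Proposition \ref{period}. We first produce the denominator, then the numerator, and finally prove uniqueness.

Equip $\Lambda$ with its tautological character, and write $K_{\bullet} := K_{\bullet}(\Lambda)$. Choose one primitive vector $v$ on each line of type $\Sigma$, taking $v\in\PP$ whenever possible. Using (\ref{cyclemap}), define the finitely generated $\Lambda$-module
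\[
	Q := H_g(K_{\bullet})\Big/\sum_v\Lambda\bb_v.
\]

\begin{lemma}\label{denominator} There is an element $\nu_0\in\Lambda$ that annihilates $Q$ and satisfies $\nu_0(\psi)\neq 0$ for every regular $\psi$.
\end{lemma}

\begin{proof} Let $\psi$ be regular, with kernel $\mathfrak{P}\subseteq\Lambda$. By Proposition \ref{control}, the space $H_g(K_{\bullet}\otimes_{\Lambda, \psi}\Qb_p)$ is dual to $H^g(\Gamma, L_m^*)^{\ord}$. By Proposition \ref{boundary} it is spanned by finitely many of the $\bb_v$, say $k$ of them. Representing these by cycles gives a complex of finite projective modules
\[
	K_{g+1}\oplus\Lambda^k\longrightarrow K_g\longrightarrow K_{g-1}
\]
that is exact over the residue field of $\mathfrak{P}$. A complex of finite free modules over a local ring that is exact at some term modulo the maximal ideal is exact at that term. Hence $Q_{\mathfrak{P}} = 0$.

Let $x_0, \dots, x_l$ generate the annihilator of $Q$. We have shown that the polynomial $\sum_ix_i(\psi)T^i$ is non-zero for each regular $\psi$. There are only countably many regular characters, so some $T\in\Z_p$ is a root of none of these polynomials. Take $\nu_0 := \sum_iT^ix_i$.
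\end{proof}

Now equip $\Lambda_2$ with its two tautological characters, and let $\zz := \zz_{\Lambda_2}$ be the class of Proposition \ref{toric}. By Proposition \ref{control} and flatness, the quotient of $H_g(K_{\bullet}(\Lambda_2))$ by the span of the $\bb_v$ is $Q\otimes_{\Lambda}\Lambda_2$. So there are elements $A_v\in\Lambda_2$, almost all zero, with
\begin{align}
	\nu_0\,\zz = \sum_vA_v\bb_v \hspace{15pt}\text{in } H_g(K_{\bullet}(\Lambda_2)). \label{relation}
\end{align}

For $v = (d, c)$, define $\beta_v\in\Lambda$ by
\[
	\beta_v := \leg{d}{c}[c_{\Sig}] \hspace{10pt}\text{if $v\in\PP$}, \hspace{25pt} \beta_v := 0\hspace{10pt}\text{otherwise},
\]
where $[c_{\Sig}]$ is the image of $c\in\oo_{\Sig}^{\times}$ in $G$. Let $(\psi_1, \psi_2)$ be admissible and put $\psi = \psi_1\psi_2$. Since $\psi(c_{\Sig}) = \chi_{\Sig}(c)\bar{c}^{[b]}$, Propositions \ref{coefficients}(i) and \ref{boundary} give
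\[
	\langle E_{\psi}, \bb_v\rangle = \mathfrak{d}\,\beta_v(\psi).
\]
Specialise (\ref{relation}) at $(\psi_1, \psi_2)$ and pair it with the ordinary class $E_{\psi}$. By Propositions \ref{toric} and \ref{period}, the result is
\[
	\pm 2^{g-1}\nu_0(\psi)\,J(\chi_1, \chi_2)\,\mathrm{B}(a_1, a_2)\,Z(\psi_1, \psi_2) = \mathfrak{d}\sum_vA_v(\psi_1, \psi_2)\beta_v(\psi).
\]
The sign does not depend on the pair, and $p$ is odd. So the interpolation formula holds with
\[
	\nu := \pm 2^{1-g}\,\mathfrak{d}\sum_vA_v\beta_v\in\Lambda_2.
\]

The remaining assertions rest on the following density statement.

\begin{lemma}\label{density} Let $\psi_1$ and $\psi_2$ be critical with $w_1+w_2\geq 5$. If $\nu'\in\Lambda_2$ vanishes at all but finitely many admissible twists of $(\psi_1, \psi_2)$ by characters of finite order, then $\nu' = 0$.
\end{lemma}

\begin{proof} The norm to $\Q$, followed by projection, gives a homomorphism $G\to 1+p\Z_p$ under which each $\oo_{\pp}^{\times}$ has open image. Twisting $\psi_1$ and $\psi_2$ by characters of $1+p\Z_p$ turns $\nu'$ into a power series in two variables $T_1$ and $T_2$.

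Let $i$ be a positive integer with $p\nmid i(i+1)$. If $\epsilon$ is a character of $1+p\Z_p$ of large finite order, then $\epsilon$, $\epsilon^i$ and $\epsilon^{i+1}$ have the same large conductor at each $\pp$. So $(\psi_1\epsilon, \psi_2\epsilon^i)$ is admissible. By Weierstrass preparation, the power series vanishes on the curve $1+T_2 = (1+T_1)^i$. There are infinitely many such curves, so it is zero. In particular $\nu'(\psi_1, \psi_2) = 0$.

The same argument applies to every twist of $(\psi_1, \psi_2)$ by characters of finite order. Locally constant functions are dense in the continuous functions on $G\times G$, so $\nu' = 0$.
\end{proof}

If $\nu_0\nu' = 0$, then $\nu'$ vanishes at all admissible pairs, and so $\nu' = 0$. If $\nu'/\nu_0'$ also satisfies the interpolation formula, then $\nu\nu_0'-\nu'\nu_0 = 0$ for the same reason. This completes the proof of Theorem \ref{main}.

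Part (i) of Corollary \ref{kummer} holds because the measure $\nu$ has values in $\mathcal{O}$. For (ii), observe that the series (\ref{Z}) at $s = 0$ tends to its first term $1$ as $w_1, w_2\to\infty$, uniformly in $\chi_1$ and $\chi_2$. So $\nu\neq 0$, and Lemma \ref{density} applies.

\end{document}
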